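\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\R{{\mathbb R}} \def\N{{\mathbb N}} \def\Z{{\mathbb Z}} \def\U{{\mathbb U}}
\def\cO{{\mathcal O}} \def\cG{{\mathcal G}} \def\cL{{\mathcal L}}
\def\cC{{\mathcal C}} \def\cM{{\mathcal M}}
\def\e{\varepsilon} \def\an{{\mathrm{an}}}
\def\poly{\operatorname{poly}} \def\dist{\operatorname{dist}}
\def\co{\operatorname{co}}

\begin{document}

\title{Sharp o-minimality does not imply sharp cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sharply o-minimal structure every definable set has a format and a degree, and for a fixed format the number of its connected components is polynomial in the degree. Binyamini, Novikov and Zak asked whether these axioms imply a cell decomposition theorem with cells of bounded format and polynomial degree.

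We show that they do not. We construct a sharp filtration on the real exponential field, and a sequence of compact plane curves of format two, whose connected components cannot be defined with bounded format and polynomial degree. The polynomial may even be replaced by \emph{any} function prescribed in advance.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cell decomposition with bounds}

Sharp o-minimality was introduced by Binyamini and Novikov \cite{BN} as a quantitative form of o-minimality. The definable sets are filtered by two integers, the format $F$ and the degree $D$. The axioms prescribe how these change under the logical operations, and bound the number of components of a subset of the line by a polynomial in $D$ depending on $F$.

Most arguments in o-minimal geometry begin with a cell decomposition. Its quantitative form, called \emph{sharp cell decomposition}, asks for polynomially many cells of bounded format and polynomial degree. It is a hypothesis of the counting theorem from which Binyamini, Novikov and Zak deduce Wilkie's conjecture \cite{BNZ2}, and of Carmon's parametrization theorem \cite{Car}. Since ordinary cell decomposition follows from the o-minimality axiom, one may hope that the sharp version follows from the sharp axioms. This is \cite[Question~1.1]{BNZ1}.

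The closest known result is the main theorem of \cite{BNZ1}, which extends a construction of Binyamini and Vorobjov \cite{BV}. It says that a sharp filtration can always be \emph{enlarged} to one with sharp cell decomposition, essentially by declaring connected components to be no more complicated than the sets they come from. The authors of \cite{BNZ1} also single out the obstacle to working with the original filtration: there is no apparent way to select the middle branch of a plane curve by a formula of bounded format.

\subsection{A negative answer}

We prove that this obstacle cannot be overcome. Theorem~\ref{thm:main} provides a sharp filtration on $\R_{\exp}$ in which certain curves have format two, while defining their middle branches in bounded format requires degrees of arbitrarily fast growth. Thus sharp cell decomposition is independent of the axioms, and the enlargement in \cite{BNZ1} cannot in general be equivalent to the original filtration.

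The difficulty is that a formula has many ways to recognize a branch without counting its neighbors. It may use polynomials of large degree with arbitrary real coefficients, and it may differentiate, invert and compose branches. For instance, the branches $y=x^{c_j}$ are told apart by $xy'/y$, and the branches $y=c_je^x$ by their ratios to the lowest one. We have to hide the constants $c_j$ from all such tests without losing the polynomial bounds.

\subsection{Main ideas}

Our branches are the graphs of translations $s\mapsto s+c_j$, conjugated by a tall tower of exponentials. Roughly speaking, each differentiation uncovers one level of the tower, so that a formula with few nested quantifiers never reaches the bottom.

In Section~\ref{sec:minmax} we approximate a formula by a min--max problem. Its values are described by systems of equations whose size depends only on the quantifier rank and the number of free variables. This is in the spirit of the approximations of Wilkie \cite{Wil} and of Gabrielov and Vorobjov \cite{GV}; the property we propagate is that of a conservative field in the sense of Bolte and Pauwels \cite{BP}. In Section~\ref{sec:sharp} we count the solutions by Khovanskii's method \cite{Kho}, observing that the height of the tower affects the constant but not the exponent. Sharp filtrations on $\R_{\exp}$ are already known to exist (see the account in \cite[Appendix~A.2]{Cost}), but we need towers of unbounded height to have bounded format.

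In Section~\ref{sec:twist} we show that a small system cannot detect the constants $c_j$. We keep a solution fixed in a nonstandard model, and change the \emph{exponential function} of the model so that the same point solves the system with other constants. Modifying an exponential by an automorphism of the additive group is a familiar device, see \cite{Kuh}. We find the right modification by Hermite interpolation. Chernikov, Kaplan and Padgett \cite{CKP} use Hermite interpolation, together with the recovery of iterated logarithms from derivatives, in a related way to exclude regular zeros of systems involving an Abel function.

In Section~\ref{sec:middle} we adapt the collapse of real quantifiers to quantifiers over a finite set, due to Benedikt and Libkin \cite{BL}, and finish with an Ehrenfeucht--Fra\"\i ss\'e game.

\section{Sharp filtrations and the main result}

We write $\poly_F(D)$ for a quantity bounded by a polynomial in $D$ that depends only on $F$. We use the strongest of the three systems of axioms in \cite{BNZ1}, so our example applies to all three.

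\begin{Def}[Sharp filtrations]\label{def:sharp}
Let $\Omega=\{\Omega_{F,D}\}_{F,D\in\N}$ be a filtration of the definable sets of an o-minimal expansion of the real field, exhaustive and increasing in both indices. It is \emph{sharp} if the following hold.
\begin{enumerate}
\item A subset of $\R$ in $\Omega_{F,D}$ has $\poly_F(D)$ connected components.
\item If $A\subset\R^n$ is in $\Omega_{F,D}$, then $n\le F$, the complement of $A$ and its projection to $\R^{n-1}$ are in $\Omega_{F,D}$, and $A\times\R$ and $\R\times A$ are in $\Omega_{F+1,D}$.
\item The union and the intersection of finitely many sets $A_i\subset\R^n$ with $A_i\in\Omega_{F,D_i}$ are in $\Omega_{F,\sum D_i}$.
\item If $P\in\R[x_1,\dots,x_n]$, then $\{P=0\}\in\Omega_{n,\deg P}$.
\end{enumerate}
It has \emph{sharp cell decomposition} if any $k$ subsets of $\R^n$ in $\Omega_{F,D}$ admit a compatible cylindrical decomposition into $\poly_F(D,k)$ cells belonging to $\Omega_{O_F(1),\poly_F(D)}$.
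\end{Def}

Two filtrations are \emph{equivalent} if $\Omega_{F,D}\subset\Omega'_{O_F(1),\poly_F(D)}$ and vice versa. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $\omega:\N\to\N$ be any function. There exist a sharp filtration $\Omega$ on $\R_{\exp}$, integers $D_1<D_2<\cdots$ and compact plane curves $X_q\in\Omega_{2,D_q}$ such that, for every $q$, some connected component of $X_q$ does not belong to $\Omega_{q,\omega(D_q)}$.
\end{Thm}

\begin{Cor}
There is a sharp filtration on $\R_{\exp}$ that does not have sharp cell decomposition, and is not equivalent to any sharp filtration that does.
\end{Cor}
\begin{proof}
Take $\omega(D)=2^D$. A component is a union of cells, so otherwise every component of $X_q$ would lie in $\Omega_{O(1),\poly(D_q)}$.
\end{proof}

We now describe the curves. Let $T_l$ be the $l$-th iterate of $\exp$, with $T_0(s)=s$. Then $T_l'=T_1T_2\cdots T_l$. Once a height $L$ is fixed, define $\varphi_c$ by
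\[
\varphi_c(T_L(s))=T_L(s+c).
\]

\begin{Def}[Tower curves]
Let $L,B,N\ge2$ be integers with $N$ even, and let $S>0$. The \emph{tower curve} $X(L,B,N,S)$ is the union of the graphs of $\varphi_{B^j}$ over $[T_L(S),T_L(2S)]$, for $j=1,\dots,N$. These graphs are its connected components, and we call them \emph{branches}. The \emph{middle branch} is the one with $j=N/2$.
\end{Def}

A \emph{formula over} a collection of plane sets is a first-order formula with atoms $P=0$, $P\ge0$ and $(x,y)\in Y$, where $P$ is a real polynomial, $x,y$ are variables and $Y$ is in the collection. Its \emph{rank} is the maximal depth of nested quantifiers.

Let $X_0$ be the graph of $\exp$ and put $D_0=1$. Given tower curves $X_q$ and positive integers $D_q$ for $q\ge1$, assign degree $\deg P$ to a polynomial atom and degree $D_q$ to the atom $(x,y)\in X_q$. We put $A\subset\R^n$ in $\Omega_{F,D}$ if it is defined by a formula over $X_0,X_1,\dots$ of rank at most $F-n$, in which the degrees of all occurrences of atoms add up to at most $D$. This is a filtration on $\R_{\exp}$, and it clearly satisfies axioms (2)--(4). Atoms of degree zero can be deleted, so we may assume that there are at most $D$ atoms.

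\begin{Prop}[Sharpness]\label{prop:sharp}
Given sequences $L_q,N_q$ with $L_q$ nondecreasing, there are integers $D_q^0$ such that $\Omega$ is sharp whenever $D_q\ge D_q^0$ and $X_q=X(L_q,B_q,N_q,S_q)$, for arbitrary $B_q$ and $S_q$.
\end{Prop}

\begin{Prop}[Undefinability]\label{prop:middle}
For every $q$ there exist $B,N$ such that the following holds for all sufficiently large $L$. Fix $D\in\N$ and finitely many tower curves $Y_i$. If $S$ is large enough, then the middle branch of $X=X(L,B,N,S)$ is not defined by any formula over $X_0$, $X$ and the $Y_i$ that has rank at most $q$, at most $D$ atoms, and polynomials of degree at most $D$.
\end{Prop}

These propositions are proved in Sections~\ref{sec:sharp} and~\ref{sec:middle}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. We use the basic theory of o-minimal structures \cite{vdD} freely.

\section{Formulas and min--max problems}\label{sec:minmax}

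A \emph{basic function} is a function $f$ on a closed, possibly unbounded, box $Q$ in $\R$ or $\R^2$ that is analytic near $Q$ and definable in $\R_{\exp}$. In this section the atoms of a formula are $P=0$, $P\ge0$ and graphs of basic functions. Raising the rank by a constant, we may assume that the variables in each graph atom are distinct.

An \emph{$m$-system} is a conjunction of at most $m$ conditions on at most $m$ variables. Each condition is either a sign condition on a polynomial or has the form
\begin{equation}\label{eq:jet}
x\in Q,\qquad y=f(x),\qquad p=\nabla f(x)
\end{equation}
for a basic function $f$. For a closed set $Z\subset\R^n$ put $d_Z=\min(1,\dist(\cdot,Z))$, using the maximum norm. When $n=0$ this is $0$ or $1$.

\begin{Prop}\label{prop:minmax}
For every $k$ there exists $m$ with the following property. Let $A\subset\R^n$ be defined by a formula of rank at most $k-n$, with at most $D$ atoms and polynomials of degree at most $D$. Then $A$ is a Boolean combination of $\poly_k(D)$ closed sets $Z$, each satisfying:
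\begin{enumerate}
\item $d_Z=\lim_{R_1\to\infty}\cdots\lim_{R_e\to\infty}g_R$ pointwise, for continuous functions $g_R$ indexed by $R=(R_1,\dots,R_e)$.
\item The graph of $g_R$ lies in a set $\Sigma_R\subset\R^n\times\R$ with finite fibers over $\R^n$.
\item $\Sigma_R$ is a union of $\poly_k(D)$ projections of solution sets of $m$-systems. These involve the basic functions of the formula and polynomials of degree at most $D+3$.
\end{enumerate}
The Boolean combination and the definitions of $g_R$ and $\Sigma_R$ are uniform in the coefficients, boxes and basic functions of the formula. If the basic functions vary continuously on fixed boxes, then so does $g_R$, and the sign conditions in \textup{(3)} do not change.
\end{Prop}

\subsection{Terms and their limits}

A \emph{term} is built from polynomials and functions $f\circ\pi_Q$, where $\pi_Q$ is the Euclidean projection to $Q$, by the following operations. Each $R$ denotes a positive parameter.
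\begin{enumerate}
\item[(a)] A linear combination of two terms, with coefficients that are constants or $R^{\pm1}$.
\item[(b)] Any combination of finitely many terms by $\min$ and $\max$. This counts as a single operation.
\item[(c)] The minimum over one variable $z\in[-R,R]$.
\end{enumerate}
Terms are definable and locally Lipschitz. In a \emph{limit term} we also allow $\lim_{R\to\infty}$, provided the convergence is locally uniform for each value of the remaining parameters. The \emph{depth} and \emph{size} are those of the expression tree.

Operations (a)--(c) commute with locally uniform limits. Hence a limit term is an iterated limit of the term obtained by deleting all its limit signs, with outer limits written to the left of inner ones.

\begin{Lem}\label{lem:closed}
The set $A$ is a Boolean combination of $\poly_k(D)$ closed sets $Z$ for which $d_Z$ is a limit term of depth $O_k(1)$ and size $\poly_k(D)$, with $O_k(1)$ free variables in each subterm.
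\end{Lem}
\begin{proof}
Call a closed set \emph{available} if it is the zero set $Z(g)$ of a nonnegative limit term. The atoms define available sets. We have
\[
d_{Z(g)}(x)=\lim_{R\to\infty}\ \min_{|y|\le R}\ \min\bigl(1,|x-y|+Rg(y)\bigr),
\]
and the convergence is locally uniform because the functions are $1$-Lipschitz. If $Z_R$ is a monotone family of available sets, then $\lim d_{Z_R}$ is a limit term for the same reason. Its zero set is $\overline{\bigcup Z_R}$ for an increasing family and $\bigcap Z_R$ for a decreasing one. Finite unions and intersections are given by (b). The closure of $Z(g)\setminus Z(h)$ is also available, being the closure of the increasing union of the sets $Z(\max(g,1/R-h))$.

We argue by induction on the rank, and only have to treat an existential quantifier. Let $A$ be the projection along $z$ of a Boolean combination of sets $Z(g_i)$. Push the negations inward and replace each condition $g_i\ne0$ by $g_i\ge1/R$. This gives an increasing family $Z(G_R)$. Then $A$ is the increasing union of the available sets $C_R=Z(\min_{|z|\le R}G_R)$. Put $F_0=\R^n$ and
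\[
E_i=\overline{A\cap F_i},\qquad F_{i+1}=E_i\cap\bigcap_R\overline{F_i\setminus C_R}.
\]
These sets are available. The set $F_i\setminus E_i$ is disjoint from $A$, and $E_i\setminus F_{i+1}$ is contained in $A$.

Suppose that $F_{i+1}$ contains a nonempty relatively open subset of $F_i$. The definable set $A$ is dense in it, and therefore contains a smaller such subset. By Baire's theorem some $C_R$ contains a still smaller one, contrary to the definition of $F_{i+1}$. Thus $\dim F_{i+1}<\dim F_i$ unless $F_i$ is empty, and $A=\bigcup_{i\le n}(E_i\setminus F_{i+1})$.

This step adds $O_k(1)$ to the depth and multiplies the total size by $O_k(1)$, which gives the stated bounds.
\end{proof}

\subsection{Critical values}

For a locally Lipschitz function $g$, let $\partial g$ be its Clarke subdifferential. We use the following properties.

\begin{Fact}[{\cite[Chapter~2]{Cla}}]\label{fact:clarke}
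The set $\partial g(x)$ is the convex hull of the limits of $\nabla g(x')$, as $x'\to x$ through points of differentiability outside any given null set. The map $\partial g$ is locally bounded and has closed graph, and $\partial(ag+bh)\subset a\,\partial g+b\,\partial h$. At a local minimum of $g$ on a closed convex set, $-\partial g$ meets the normal cone of the set.
\end{Fact}

\begin{proof}[Proof of Proposition~\ref{prop:minmax}]
Lemma~\ref{lem:closed} gives (1), with $g_R$ a term. To each term $g$ we attach a definable set $\cL(g)$ of triples $(x,v,p)$ such that
\begin{enumerate}
\item[(i)] $(x,g(x),p)\in\cL(g)$ whenever $p\in\partial g(x)$;
\item[(ii)] $dv=p\cdot dx$ along every definable $C^1$ curve in $\cL(g)$.
\end{enumerate}
Write $\co$ for the convex hull in $p$ with $(x,v)$ fixed.

For a polynomial, take its $1$-jet. For $f\circ\pi_Q$, take $v=f(\pi_Qx)$ and $p_i=\lambda_i\,\partial_if(\pi_Qx)$. Here $\lambda_i=1$ if $x_i$ is interior to the $i$-th side of $Q$, $\lambda_i=0$ if it is exterior, and $\lambda_i\in[0,1]$ at an endpoint. For operation (a), take the same linear combination of the pairs $(v,p)$ over each $x$. For operation (b) applied to terms $g_i$, take $\co\bigcup_i\cL(g_i)$. For $G=\min_{|z|\le R}g$, take
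\[
\cL(G)=\co\bigl\{(x,v,p):\exists z,p'\ \ \bigl((x,z),v,(p,p')\bigr)\in\cL(g),\ \ p'(R^2-z^2)=0\bigr\}.
\]

Property (i) follows from Fact~\ref{fact:clarke}. In case (b), the term agrees locally with one of the $g_i$ outside a null set. In case (c), $G$ is $C^1$ near almost every $x$. If $z$ is a minimizer for such an $x$, then $g-G$ attains its minimum over $\{|z|\le R\}$ at $(x,z)$. So $(\nabla G(x),p')\in\partial g(x,z)$ for some $p'$ that vanishes unless $z=\pm R$. Passing to limits and convex hulls gives (i).

For (ii), lift the curve to the auxiliary variables by definable choice. The lift is piecewise $C^1$. The identity is preserved by linear and convex combinations, and in case (c) we have $p'\,dz=0$.

Let $\Sigma_R$ be the projection of $\cL(g_R)$ to $(x,v)$. It contains the graph by (i). An infinite fiber would give a curve with $dx=0$ and $dv\ne0$, contrary to (ii). By Carath\'eodory's theorem each use of $\co$ requires only $O_k(1)$ points. Since the depth is bounded, distributing conjunctions over disjunctions gives (3). The last assertions are clear from the construction.
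\end{proof}

\section{Counting connected components}\label{sec:sharp}

The usual statement of Khovanskii's bound has an exponent that grows with the number of exponentials. We repeat his argument \cite{Kho}, keeping track of two degrees.

\begin{Lem}\label{lem:khov}
Let $Y\subset\R^a\times\R^b$ be defined by at most $e$ conditions. Suppose that each is either an equation $z=\exp w$ between variables of the second block, or a sign condition on a polynomial of degree at most $D$ in the first block and at most $e$ in the second, where $D\ge1$. Then $Y$ has $O_{a,b,e}(D^a)$ connected components.
\end{Lem}
\begin{proof}
All auxiliary variables are placed in the second block, and all polynomials below have bidegree $(O(D),O(1))$. Using slack variables, copies of variables and a sum of squares, we may assume that $Y=\{P=0\}\cap\cM$, where $P\ge0$ and
\[
\cM=\{g_1=\dots=g_r=0\},\qquad g_i=z_i\exp(-w_i)-1,
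\]
with distinct variables $z_i,w_i$. For generic $x_0$ and every $\delta=1,\frac12,\frac13,\dots$, the function $\Psi=P+\delta\|x-x_0\|^2$ is Morse on $\cM$. Choose a closed ball with center $x_0$ and radius $\rho$ that meets every component of $Y$. The compact sets $\{\Psi\le\delta\rho^2\}\cap\cM$ decrease to the intersection of $Y$ with this ball. For small $\delta$ they have at least as many components as $Y$, and each component contains a local minimum of $\Psi$.

It therefore suffices to count the nondegenerate solutions of the square system $g_1=\dots=g_r=0$, $d\Psi=\sum\mu_i(dz_i-z_i\,dw_i)$. Add one more variable and the equation of a large sphere, so that the polynomial equations define a compact set.

Perturb the right-hand sides slightly so that all equations except the one for $g_r$ define a smooth compact curve. Nondegenerate solutions persist. The Jacobian of the system is a positive function times a polynomial $J$ of bidegree $(O(D),O(1))$. By Rolle's theorem, the number of nondegenerate solutions is at most the number of sign changes of $J$ on the curve. This is at most the number of nondegenerate solutions of $J=\eta$ on the curve, for small generic $\eta$. We may thus replace the equation for $g_r$ by $J=\eta$. After $r$ such steps the system is polynomial, and the bihomogeneous B\'ezout inequality gives $O(D^a)$.
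\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $f=\varphi_c$ of height $L$, the equations in \eqref{eq:jet} can be written as
\begin{gather*}
v_0=u_0+c,\qquad u_{l+1}=\exp u_l,\qquad v_{l+1}=\exp v_l\qquad(0\le l<L),\\
x=u_L,\qquad y=v_L,\qquad p\,u_1\cdots u_L=v_1\cdots v_L.
\end{gather*}
Put the $u_l,v_l$ in the second block, and treat $f=\exp$ similarly. By Lemma~\ref{lem:khov}, an $m$-system of degree at most $D+3$ involving heights at most $L$ has at most $C(m,L)(D+3)^m$ components. We may take $C$ nondecreasing in both arguments. Set $D_q^0=\max(N_q,C(q,L_q))$. If $X_q$ occurs in a formula of degree at most $D$, then
\begin{equation}\label{eq:const}
C(m,L_q)\le\max\bigl(C(m,L_m),D\bigr).
\end{equation}

We have to verify axiom (1). Let $A\subset\R$ belong to $\Omega_{F,D}$. After splitting each tower curve into its branches, the formula for $A$ still has at most $D$ atoms. By Proposition~\ref{prop:minmax} it is enough to bound the number $\nu$ of components of one of the closed sets $Z$.

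Choose a point in each component of $Z$ and a point in each gap between consecutive components. For suitable $R$, the function $g_R$ approximates $d_Z$ at these points so well that it takes every value $\eta$ in some interval at least $\nu-1$ times. Since $\dim\Sigma_R\le1$, we can choose such an $\eta$ for which $\{x:(x,\eta)\in\Sigma_R\}$ is finite. Its cardinality is at most the total number of components of the systems defining $\Sigma_R$, with $v=\eta$ substituted. By \eqref{eq:const} this is $\poly_F(D)$.
\end{proof}

\section{Changing the exponential}\label{sec:twist}

\subsection{Admissible exponentials}

We use the axiomatization of $\R_{\an,\exp}$ by van den Dries, Macintyre and Marker.

\begin{Fact}[{\cite[Sections~4 and~5]{DMM}}]\label{fact:dmm}
The theory of $\R_{\an,\exp}$ is model complete and o-minimal. Over the theory of $\R_\an$ it is axiomatized by the following statements: $\exp$ is an increasing isomorphism from the additive group onto the multiplicative group of positive elements; it agrees with the restricted exponential on $[-1,1]$; and $\exp x>x^j$ for $x>j^2$, for each $j\ge1$.
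\end{Fact}

Let $K$ be an elementary extension of $\R_{\an,\exp}$ with a positive infinite element $S$. Let $\U$ be an elementary extension of $K$ that is $|K|^+$-saturated, and whose underlying ordered $\R$-vector space is strongly $|K|^+$-homogeneous. A special model of large cofinality has these properties \cite[Section~10.4]{Hod}.

Write $\cO$ for the set of finite elements of $\U$. We write $x\prec y$ if $x/y$ is infinitesimal, and $x\sim y$ if $x-y\prec y$. By the \emph{class} of a nonzero element we mean its archimedean class. Note that
\begin{equation}\label{eq:levels}
T_l(3S)^j\prec T_{l+1}(S/2)\qquad\text{for all }j,l\in\N.
\end{equation}

Choose $\sigma\in\U$ such that $\sigma-S$ is positive infinite and smaller than every positive infinite element of $K$. Then $\sigma+\cO$ lies in $(S,2S)$ and is disjoint from $K$. The cut of $\sigma$ over $K$ has no endpoint, so every $K$-definable function is continuous on a closed interval that contains $\sigma$ and has endpoints in $K$. Hence $K$ is cofinal in the definable closure $K\langle\sigma\rangle$.

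Call a function $\exp^*$ on $\U$ \emph{admissible} if replacing $\exp$ by $\exp^*$, while keeping the field and the restricted analytic functions, again gives an elementary extension $\U^*$ of $K$. By o-minimality, $\sigma$ has the same type over $K$ in $\U$ and in $\U^*$. We denote the iterates of $\exp^*$ by $T_l^*$. The goal of this section is the following.

\begin{Prop}\label{prop:twist}
For every $m$ there exists $L_0(m)$ such that the following holds for $L\ge L_0(m)$. For $i=1,\dots,m$ let $s_i\in[S/2,3S]$, $\tau_i\in[-\frac14,\frac14]$ and $e_i$ be elements of $\U$. Suppose that $\tau_i=\tau_j$ whenever $|s_i-s_j|\le1$, and that $\tau_i=0$ whenever $s_i\notin\sigma+\cO$. Then there is an admissible $\exp^*$ such that, for all $i$,
\[
\exp^*e_i=\exp e_i,\qquad T_L^*(s_i+\tau_i)=T_L(s_i),\qquad (T_L^*)'(s_i+\tau_i)=T_L'(s_i).
\]
\end{Prop}

We begin with two lemmas.

\begin{Lem}\label{lem:extend}
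Let $1\le w\le n$, and let $\cO_1\subset\cO_2$ be the convex hulls of $\Z\,T_{w-1}(3S)$ and $\Z\,T_{n-1}(3S)$. Let $E\supset K$ be an $\R$-subspace of $\U$ with $\dim E/K<\infty$. Suppose that $\theta:E\to\U$ is linear and strictly increasing, fixes $K$ and $E\cap\cO_1$ pointwise, and satisfies $\theta x-x\in\cO_2$ for all $x$. Then $\theta$ extends to an increasing linear automorphism of $\U$, fixing $\cO_1$ pointwise, such that $\exp\circ\,\theta^{-1}$ is admissible.
\end{Lem}
\begin{proof}
Ordered $\R$-vector spaces have quantifier elimination, so $\theta$ extends to an increasing linear automorphism $\theta_0$ of $\U$. It preserves $\cO_1$ and $\cO_2$ because it fixes $K$. Choose decompositions $\cO_2=\cO_1\oplus V$ and $\U=\cO_2\oplus V'$ such that $E$ is the sum of its intersections with $\cO_1$, $V$ and $V'$. Extend $\theta$ by the identity on $\cO_1$, by $\theta_0$ on $V$, and on $V'$ by any linear extension that is congruent to the identity modulo $\cO_2$. This map induces increasing automorphisms of $\cO_1$, $\cO_2/\cO_1$ and $\U/\cO_2$. It is therefore an increasing automorphism of $\U$.

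By Fact~\ref{fact:dmm} it remains to check that $\log x\prec\theta^{-1}x$ for positive infinite $x$. This is clear if $x\in\cO_1$ or $x\notin\cO_2$. Otherwise $x$ lies between consecutive terms $\kappa<\kappa'$ of the sequence $T_0(S),T_0(S^2),T_1(S),T_1(S^2),\dots$ of elements of $K$. Then $\log x\le\log\kappa'\prec\kappa\le\theta^{-1}x$.
\end{proof}

For a function $f$ put $f^{[0]}=f$ and $f^{[k+1]}=(f^{[k]})'/f^{[k]}$.

\begin{Lem}\label{lem:logder}
Let $V_0(h)=s+h$ and $V_{l+1}=\exp(V_l-\delta_l)$, with constants $s,\delta_l\in\U$. Suppose that $T_l(S/2)\le V_l(0)\le T_l(3S)$ for $l\le n$. Then
\[
V_n^{[k]}(0)\sim V_1(0)\cdots V_{n-k}(0)\qquad(1\le k<n).
\]
\end{Lem}
\begin{proof}
Put $\pi_l=V_1\cdots V_l$, with $\pi_0=1$. Then $V_l'=V_l\pi_{l-1}$ and $\pi_l'/\pi_l=\pi_0+\dots+\pi_{l-1}$. Let $\mathfrak m$ be the real span of the nonconstant Laurent monomials in $V_1,\dots,V_n$ in which the variable of highest index has a negative exponent. It is closed under products and derivatives, and its elements are infinitesimal at $0$ by \eqref{eq:levels}.

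We have $V_n^{[1]}=\pi_{n-1}$. If $V_n^{[k]}=\pi_{n-k}(1+a)/(1+b)$ with $a,b\in\mathfrak m$, then
\[
V_n^{[k+1]}=\pi_0+\dots+\pi_{n-k-1}+\frac{a'}{1+a}-\frac{b'}{1+b}
\]
has the same form with $k+1$ in place of $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twist}}

Put $r=2m$ and $\cG_l=T_l(\sigma+\cO)$. For $l\ge1$ the set $\cG_l$ is convex, invariant under multiplication by positive reals, and disjoint from $K$. Call $s_i$ \emph{near} if it lies in $\sigma+\cO$, and \emph{far} otherwise.

\subsubsection*{Step 1. Choice of levels}
If $T_l(s_i)-T_l(s_j)\in\cO$, then the same holds at all lower levels. The same is true of the condition $T_l(s_i)\in K+\cO$. Call $l$ \emph{exceptional} if $l=0$, or if one of these conditions holds at level $l-1$ and fails at level $l$. There are at most $m^2+1$ exceptional levels.

At any other level, two of the elements $T_l(s_i)$ either differ by a finite amount or have different classes. Each of them either lies in $K+\cO$ or has a class that does not meet $K$. Elements at different levels have different classes. Consequently, in the span of $K$ and any collection of the $T_l(s_i)$ at non-exceptional levels, every infinite element has the class of an element of $K$ or of a member of the collection.

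Adjoining a vector to a subspace adds at most one class. So adjoining the $e_i$ and elements at exceptional levels adds at most $C=m(m^2+2)$ classes.

If $L$ is large in terms of $m$, there is an interval $[b_0,b]\subset[1,L-1]$ of non-exceptional levels with $b-b_0\ge(2C+1)(r+2)$. Divide the near points into \emph{groups} by the relation $T_b(s_i)-T_b(s_j)\in\cO$. Every level in $[b_0,b]$ gives the same relation. In each group $G$ choose a point $s_G$. Put $z_{G,l}=T_l(s_G)$, and let $\tau_G$ be the common value of the $\tau_i$ on $G$.

Let $E$ be the span of $K$, the $e_i$, and all $T_l(s_i)$ with $l<L$. Let $E_1\subset E$ be the span obtained by omitting those $T_l(s_i)$ with $s_i$ near and $l<b$. The count above applies to both spaces. We can therefore choose $w$ and $n=w+r$, with $b_0+2\le w$ and $n\le b$, such that the set $\cG=\bigcup_{w\le l<n}\cG_l$ has two properties:
\begin{itemize}
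\item $E_1\cap\cG=\emptyset$;
\item every element of $E\cap\cG$ has the class of some $z_{G,l}$ with $w\le l<n$.
\end{itemize}
Define $\cO_1,\cO_2$ as in Lemma~\ref{lem:extend}.

Let $E_0$ be a maximal subspace of $E$ that contains $E_1$ and is disjoint from $\cG$. It contains $E\cap\cO_1$, and
\begin{equation}\label{eq:split}
E=E_0\oplus\bigoplus_{G,\ w\le l<n}\R\,z_{G,l}.
\end{equation}
Indeed, by maximality any $x\in E\setminus E_0$ is congruent modulo $E_0$ to some $x'\in\pm\cG$. The class of $x'$ is no larger than that of $x$, since otherwise $x'-x\in\pm\cG$. Subtracting a real multiple of some $z_{G,l}$ lowers the class of $x'$, and this process terminates. The sum is direct because nontrivial combinations of the $z_{G,l}$ lie in $\pm\cG$.

\subsubsection*{Step 2. A family of exponentials}
For each group introduce parameters $\lambda_{w+1},\dots,\lambda_n$ in the interval $[\frac12,2]$ of $\U$. We omit the subscript $G$ when possible. Define $y_0,\dots,y_n$ by
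\begin{equation}\label{eq:y}
\begin{gathered}
y_l=T_l(s_G+\tau_G)\quad(l\le w),\qquad y_n=\lambda_nz_n,\\
y_1\cdots y_l=\lambda_l\,z_1\cdots z_l\quad(w<l<n).
\end{gathered}
\end{equation}
For $w\le l<n$ we have
\begin{equation}\label{eq:logy}
\log y_{l+1}\in z_l+\cO_1,
\end{equation}
and hence $y_l\in\cG_l$ for all $l\le n$. Put $\delta_l=y_l-\log y_{l+1}$ for $w\le l<n$. Using \eqref{eq:split}, define $\theta$ on $E$ to be the identity on $E_0$, with
\[
\theta z_{G,l}=z_{G,l}+\delta_{G,l}\in y_{G,l}+\cO_1\qquad(w\le l<n).
\]

We claim that $\theta$ is increasing. If $s_G<s_{G'}$, then $z_{G,l}\prec z_{G',l}$ for $w\le l<n$. For $l>w$, relation \eqref{eq:logy} then gives $y_{G,l}\prec y_{G',l}$. For $l=w$, recall that $z_{G',w-2}-z_{G,w-2}$ is infinite. Together with the hypotheses on the $\tau_i$, this gives
\[
(s_{G'}+\tau_{G'})-(s_G+\tau_G)\ge1/T_{w-2}'(3S).
\]
By \eqref{eq:levels}, $y_{G',w-1}-y_{G,w-1}$ is positive infinite, so $y_{G,w}\prec y_{G',w}$. Thus $\theta$ keeps each $z_{G,l}$ in $\cG_l$ and preserves the order of their classes. Since $E_0$ misses the convex sets $\cG_l$, the claim follows.

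By Lemma~\ref{lem:extend}, each choice of the parameters gives an admissible exponential whose logarithm is $\theta\circ\log$. For $n\le l<b$ put $\delta_{G,l}=\theta z_{G,l}-z_{G,l}$. By \eqref{eq:split} these are fixed real linear combinations of the $\delta_{G',l'}$ with $w\le l'<n$. In particular they lie in $\cO_2$, and they are continuous definable functions of the parameters.

\subsubsection*{Step 3. Interpolation}
For each group define functions of $h$, going up from level $w$ and down from level $b$:
\begin{align*}
V_l(h)&=T_l(s_G+\tau_G+h)\quad(l\le w),& V_{l+1}&=\exp(V_l-\delta_l)\quad(w\le l<n),\\
U_b(h)&=T_b(s_G+h),& U_l&=\log U_{l+1}+\delta_l\quad(n\le l<b).
\end{align*}
Then $V_l(0)=y_l$. For $s_i\in G$ put $h_i=s_i-s_G$. We will choose the parameters so that, in every group,
\begin{equation}\label{eq:match}
V_n(h_i)=U_n(h_i),\qquad V_n'(h_i)=U_n'(h_i).
\end{equation}

Call an element \emph{moderate} if its absolute value is bounded by some power of $T_{n-1}(3S)$, and \emph{negligible} if it is bounded by every negative power. Let $J$ be the smallest closed interval containing the $h_i$. Its length is negligible, since $T_b(s_G+h)$ varies by a finite amount on $J$ and $b\ge n$.

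By induction, $V_l(h)-y_l$ is negligible on $J$ for $l<n$. Hence $V_n/z_n$ and all its derivatives are moderate on $J$, and the same holds for $T_n(s_G+h)/z_n$. Write $U_l=(1+\e_l)\,T_l(s_G+h)$. Then $\e_b=0$ and
\[
\e_l=\bigl(\log(1+\e_{l+1})+\delta_l\bigr)\big/T_l(s_G+h).
\]
For $l\ge n$ the function $1/T_l(s_G+h)$ and all its derivatives are negligible on $J$, by \eqref{eq:levels}. The same therefore holds for $\e_l$.

Form a list of $r$ nodes by taking each distinct $h_i$ twice and adding copies of $0$. Let $P_V$ and $P_U$ be the Hermite interpolation polynomials of degree less than $r$ of $V_n/z_n$ and $U_n/z_n$ at these nodes. By Rolle's theorem, the $j$-th derivative of the interpolation error of a function $f$ is at most $|J|^{r-j}\max_J|f^{(r)}|$ on $J$, for $j<r$. So the $(r-1)$-jets of $P_V$ and $P_U$ at $0$ differ negligibly from those of $V_n/z_n$ and $T_n(s_G+h)/z_n$, respectively.

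The value $f^{[k]}(0)$ is a polynomial in the $k$-jet of $f$ and the numbers $1/f^{[j]}(0)$ with $j<k$. For the two functions just named, all these quantities are moderate by Lemma~\ref{lem:logder}. A negligible change in the jet therefore changes $f^{[k]}(0)$ negligibly. Lemma~\ref{lem:logder} and \eqref{eq:y} now give
\[
P_V^{[k]}(0)\big/P_U^{[k]}(0)\sim\lambda_{n-k}\qquad(0\le k<r).
\]

Taken over all groups, these ratios define a continuous definable map on the cube of parameters that is infinitesimally close to the identity. By the Poincar\'e--Miranda theorem, transferred to $\U$, there are parameters for which all the ratios equal $1$. The numbers $f^{[0]}(0),\dots,f^{[r-1]}(0)$ determine the $(r-1)$-jet of $f$, because $(f^{[k]})'=f^{[k]}f^{[k+1]}$. Thus $P_V=P_U$, which gives \eqref{eq:match}.

\subsubsection*{Step 4. Conclusion}
Fix these parameters and put $\log^*=\theta\circ\log$. Since $\theta$ fixes $E_1$, the assertions about the $e_i$ and the far points hold.

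Let $s_i\in G$, and apply $\log^*$ repeatedly to $T_L(s_i)$. Down to level $b$ we obtain the elements $T_l(s_i)$. For $w\le l<b$, the map $\theta$ acts on $z_l+\cO_1$ by adding $\delta_l$. This coset contains $\log U_{l+1}(h_i)$ when $l\ge n$, and contains $\log V_{l+1}(h_i)$ when $l<n$. So we next obtain $U_{b-1}(h_i),\dots,U_n(h_i)=V_n(h_i),\dots,V_w(h_i)$. The remaining logarithms lie in $\cO_1$, which $\theta$ fixes, and we end at $V_0(h_i)=s_i+\tau_i$. Hence $T_L^*(s_i+\tau_i)=T_L(s_i)$.

The derivative of $T_L^*$ is the product of the values at levels $1,\dots,L$. At $h_i$, by \eqref{eq:match}, the product over levels $1,\dots,b$ is
\[
V_n'\,U_{n+1}\cdots U_b=U_n'\,U_{n+1}\cdots U_b=U_b'=T_b'(s_i).
\]
The higher factors are unchanged, so $(T_L^*)'(s_i+\tau_i)=T_L'(s_i)$.\qed

\section{The middle branch}\label{sec:middle}

We keep $K,S,\U,\sigma$ as in Section~\ref{sec:twist} and consider $X=X(L,B,N,S)$ in $\U$. Connected means definably connected. Put $\cC=\{B,B^2,\dots,B^N\}$.

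\subsection{Visible and tame sets}

A formula could also try to recognize a branch by following it to a point named by the coefficients. To rule this out we cut the branches into pieces. Given positive integers $M$ and $H$, divide $[S,2S]$ at the points $\sigma+iH$ with $-M<i\le M$. Let $I_{-M},\dots,I_M$ be the images under $T_L$ of the resulting closed intervals, in increasing order.

We use ordinary variables $x=(x_1,\dots,x_p)$ and \emph{branch variables} $c=(c_1,\dots,c_n)$. Each branch variable $c_\nu$ carries a label $i_\nu\in\{-M,\dots,M\}$.

\begin{Def}[Visible and tame sets]
A set of tuples $(c,x)\in\U^n\times\U^p$ is \emph{$k$-visible} if $n+p\le k$ and it is defined by a formula of rank at most $k$ of the following kind. Only ordinary variables are quantified. The atoms are polynomial conditions over $K$ on ordinary variables, membership of a pair of ordinary variables in $X_0$ or in a fixed real tower curve, and
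\begin{equation}\label{eq:piece}
\xi\in I_{i_\nu},\qquad|u|\le k,\qquad y=\varphi_{c_\nu+u}(\xi),
\end{equation}
where $\xi,u,y$ are ordinary variables. A set is \emph{$k$-tame} if it is a union of connected components of the parts of a finite partition of $\U^{n+p}$ into $k$-visible sets.
\end{Def}

Both classes are closed under finite Boolean combinations with no change in $k$. Adding $j$ dummy variables increases $k$ by at most $j$.

Although $c$ cannot be quantified, its small displacements can. If $A$ is $k$-visible, then
\begin{equation}\label{eq:local}
\{(c,v,x):|v|\le1,\ (c+v,x)\in A\}
\end{equation}
is $O_k(1)$-visible, with $v$ a tuple of ordinary variables. Indeed, one replaces $u$ by $u+v_\nu$ in the last condition of \eqref{eq:piece}.

\begin{Lem}\label{lem:cyl}
Let $A$ be a $k$-tame set of tuples $(y,z)$, where $y=(c,x)$ and $z$ is an ordinary variable. Then its projection along $z$ is $O_k(1)$-tame. Moreover, there are finitely many partial functions $\zeta_e(y)$ with $O_k(1)$-tame graphs whose values include every boundary point of every fiber $A_y$.
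\end{Lem}
\begin{proof}
The argument is a variant of those in \cite{BV,BNZ1}. Fix a visible partition witnessing that $A$ is tame. Let $Z_y$ be the finite set of boundary points of the fibers of its parts over $y$. The set $Z=\{(y,z):z\in Z_y\}$ is $O_k(1)$-visible.

Let $Y$ be a visible set in the $y$-space. Call $y\in Y$ \emph{stable} if, for all small $\e>0$ and all $y'\in Y$ sufficiently close to $y$, the following hold.
\begin{itemize}
\item The relation $|z-z'|<\e$ is a bijection between $Z_y$ and $Z_{y'}$, and corresponding points $(y,z)$ and $(y',z')$ lie in the same part.
\item The points $(y,z)$ and $(y',z)$ lie in the same part whenever $\dist(z,Z_y)\ge\e$.
\end{itemize}
This definition uses $O_k(1)$ additional nested quantifiers, so the stable points form a visible set by \eqref{eq:local}. By ordinary cell decomposition, the remaining points of $Y$ form a set of smaller dimension. Start with the whole $y$-space and remove the stable points at most $k+1$ times. The successive stable loci $Y_j$ form an $O_k(1)$-visible partition.

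Over a connected component of $Y_j$, the set $Z$ is a union of graphs of continuous functions $\zeta_1<\zeta_2<\cdots$. Each graph, and each band in their complement, is connected and lies in a single part. It is therefore contained in $A$ or disjoint from $A$. So the projection of $A$ is a union of components of the $Y_j$. The graphs are components of the visible sets $Z\cap(Y_j\times\U)$, and hence are tame.
\end{proof}

A \emph{branch formula} is built from tame sets by Boolean operations and quantifiers $\exists c_\nu\in\cC$. It has no quantifiers over ordinary variables.

\begin{Lem}\label{lem:collapse}
Let $\phi(x,y)$ be a formula of rank at most $q$ over $X_0$, $X$ and fixed real tower curves, with coefficients in $K$. Let $c_0$ have label $0$. Then
\begin{equation}\label{eq:marked}
\exists x\,\exists y\ \bigl(x\in I_0\ \wedge\ y=\varphi_{c_0}(x)\ \wedge\ \phi(x,y)\bigr)
\end{equation}
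is equivalent to a branch formula of rank at most $k$ with $k$-tame atoms, where $k$ depends only on $q$.
\end{Lem}
\begin{proof}
The atom $(x,y)\in X$ is the disjunction, over all labels $i$, of the branch formulas $\exists c\in\cC\ (x\in I_i\wedge y=\varphi_c(x))$, where $c$ has label $i$. The other atoms are visible.

We eliminate the ordinary quantifiers from the inside out, as in \cite{BL}. Let $\Phi(z)$ be a branch formula whose other ordinary variables are $x$. Apply Lemma~\ref{lem:cyl} to each of its atoms. For fixed $x$, the values $\zeta(c',x)$ of the resulting functions, with the entries of $c'$ in $\cC$, cut the line into intervals on which $\Phi$ is constant. Here free branch variables are also taken in $\cC$. Thus $\exists z\,\Phi(z)$ is equivalent to
\[
\Phi(-\infty)\ \vee\ \bigvee_\zeta\ \exists c'\ \Bigl(\zeta(c',x)\text{ is defined}\ \wedge\ \bigl(\Phi(\zeta(c',x))\vee\Phi(\zeta(c',x)+0)\bigr)\Bigr).
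\]
The arguments $-\infty$ and $\zeta+0$ refer to eventual truth values.

The substitutions can be made separately in each atom. Each uses a tame graph and a bounded number of ordinary quantifiers, so the new atoms are tame by Lemma~\ref{lem:cyl}. The new rank and the new tameness parameter are bounded in terms of the old ones, regardless of the number of atoms.
\end{proof}

\subsection{Moving the branches}

Given $k\ge1$, let $m_0$ be the constant of Proposition~\ref{prop:minmax} and put $m=2m_0+2k$. Assume that
\begin{equation}\label{eq:choices}
L\ge L_0(m),\qquad B>2m(k+1),\qquad H>m(B^N+k).
\end{equation}

\begin{Lem}\label{lem:wall}
Divide the branch variables into inner and outer ones. Suppose that no inner label is $\pm M$, and that each inner label differs from each outer label by at least $2$. Let $c',c''\in\cC^n$ have the same outer entries, and suppose that their inner entries have the same order type. Then no $k$-tame subset of $\U^n$ separates $c'$ from $c''$.
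\end{Lem}
\begin{proof}
Since the segment $[c',c'']$ is connected, it suffices to show that it is contained in, or disjoint from, each $k$-visible set $A$. Suppose not. Then some subsegment $[c^0,c^1]$ with real endpoints and length at most $1/(4m)$ meets both $A$ and its complement. It does so at points with coordinates in $K\langle\sigma\rangle$.

Apply Proposition~\ref{prop:minmax} to the formula defining $A$, regarded as a sentence in which $c$ is a parameter of the basic functions $(\xi,u)\mapsto\varphi_{c_\nu+u}(\xi)$. By uniformity its conclusions transfer to $\U$. One of the numbers $d_Z$ takes both values $0$ and $1$ at our two points. Since $K$ is cofinal in $K\langle\sigma\rangle$, we can choose $R_1,R_2,\dots$ successively \emph{in $K$} so that $g_R$ is less than $\frac13$ at one point and greater than $\frac23$ at the other. We will show that every real $\eta\in(\frac13,\frac23)$ belongs to the finite set $\Sigma_R(c^0)$, a contradiction.

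By continuity, $g_R(c)=\eta$ for some $c\in[c^0,c^1]$. So $\eta\in\Sigma_R(c)$, and this is witnessed by a solution of an $m_0$-system. We associate a graph to this solution. Each evaluation of $\varphi_{c_\nu+u}(\xi)$, with $\xi=T_L(s)$, contributes the vertices $s$ and $s+c_\nu+u$, and an oriented edge of type $\nu$ from the first to the second. Add as vertices the endpoints of the intervals $T_L^{-1}(I_{i_\nu})$, for $1\le\nu\le n$. Finally, join any two vertices at distance at most $1$ by a \emph{short} edge. There are at most $m$ vertices, all in $[S/2,3S]$, and each component has diameter less than $H$.

We seek a function $\tau$ on the vertices that is constant along short edges and increases by $c^0_\nu-c_\nu$ along edges of type $\nu$. On components with no inner edge take $\tau=0$. A component with an inner edge lies in $\sigma+\cO$, has no outer edge, and contains at most one of the added endpoints. A simple cycle in it gives integers $n_\nu$, indexed by the inner variables, with
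\[
\sum|n_\nu|\le m,\qquad\Bigl|\sum n_\nu c_\nu\Bigr|\le mk.
\]
Along the whole segment, the inner entries are at least $B$, the pattern of equalities among them is constant, and unequal ones differ by a factor of at least $B$. By \eqref{eq:choices}, the $n_\nu$ must add up to zero on each set of equal entries. Hence $\sum n_\nu(c^0_\nu-c_\nu)=0$, and $\tau$ exists. Normalize it to vanish at the added endpoint if there is one, and at an arbitrary vertex otherwise. Then $|\tau|\le\frac14$.

Apply Proposition~\ref{prop:twist} to the vertices and these shifts, taking for the $e_i$ the arguments of $\exp$ in the solution. In $\U^*$ the intervals $I_{i_\nu}$ are unchanged. So are the sign conditions, the evaluations of $\exp$, and the fixed real tower curves, which involve $\exp$ only at finite arguments. The value and the gradient of $(\xi,u)\mapsto\varphi_{c_\nu+u}(\xi)$ are
\[
T_L(t),\qquad\bigl(T_L'(t)/T_L'(s),\ T_L'(t)\bigr),\qquad\text{where }\xi=T_L(s),\ \ t=s+c_\nu+u.
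\]
At each evaluation point they agree with the value and the gradient of $\varphi_{c^0_\nu+u}(\xi)$ computed in $\U^*$. The same solution therefore witnesses $\eta\in\Sigma_R(c^0)$ in $\U^*$. This is a statement about $\sigma$ with parameters in $K$, so it also holds in $\U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Given $q$, take $k$ from Lemma~\ref{lem:collapse}. Put $N=2^{k+2}$ and $M=2^{k+1}$, and choose $L,B,H$ as in \eqref{eq:choices}.

Up to logical equivalence and the choice of coefficients, there are finitely many formulas of the kind considered. If the proposition fails, one of them defines the middle branch for arbitrarily large $S$, with coefficients depending on $S$. By compactness it does so in some elementary extension $K$ with $S$ infinite, and hence in $\U$. For $c_0\in\cC$, the formula \eqref{eq:marked} then holds exactly when $c_0=B^{N/2}$.

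We show that a branch formula of rank $k$ with $k$-tame atoms cannot distinguish $B^{N/2}$ from $B^{N/2+1}$. It is enough to give a strategy for the second player in the Ehrenfeucht--Fra\"\i ss\'e game with $k$ rounds. In each round the first player chooses a label and an element of $\cC$ on one side, and the second answers on the other side with the same label.

Each of the two initial elements has at least $2^k$ elements of $\cC$ above it and below it. So the second player has a winning strategy for $k$ rounds on the two pointed linear orders \cite[Theorem~3.6]{Lib}. Declare $c_0$ inner, and maintain integers $a<b$, initially $a=0$ and $b=M$. Suppose that the next label is $i$.
\begin{itemize}
\item If $|i|\le(a+b)/2$, declare the variable inner, answer by the strategy for linear orders applied to the inner moves, and replace $a$ by $(a+b)/2$.
\item Otherwise declare it outer, copy the first player's move, and replace $b$ by $(a+b)/2$.
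\end{itemize}
Throughout the game $b-a\ge2$, inner labels satisfy $|i|\le a$, and outer labels satisfy $|i|\ge b$. By Lemma~\ref{lem:wall}, the two resulting tuples satisfy the same $k$-tame atoms. This contradicts Lemma~\ref{lem:collapse}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Choice of the curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $q$ choose $L_q,B_q,N_q$ by Proposition~\ref{prop:middle}, with $L_q$ nondecreasing. Choose $D_q\ge D_q^0$ as in Proposition~\ref{prop:sharp}, with $D_{q+1}>\max(D_q,\omega(D_q))$. These choices do not involve the numbers $S_q$.

Now choose the $S_q$ in turn. Given $X_1,\dots,X_{q-1}$, apply Proposition~\ref{prop:middle} to these curves with $D=\omega(D_q)$. Take $S_q$ large enough for its conclusion and put $X_q=X(L_q,B_q,N_q,S_q)$.

The resulting filtration is sharp, and $X_q\in\Omega_{2,D_q}$. A formula of degree at most $\omega(D_q)$ cannot mention $X_{q'}$ for $q'>q$. By the choice of $S_q$, the middle branch of $X_q$ does not belong to $\Omega_{q,\omega(D_q)}$.
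\end{proof}

\subsection{A final remark}

The failure does not depend on the presence of functions of exponential growth. The tower curves are compact and subanalytic. If $X_0$ is omitted from the definition of $\Omega$, the same proof gives a sharp filtration without sharp cell decomposition on the structure generated by the $X_q$. This structure is a reduct of $\R_\an$, and is therefore polynomially bounded.

\end{document}
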